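\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\fa}{\mathfrak a}
\newcommand{\br}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\LG}{\mathcal L_\Gamma}
\newcommand{\QG}{\mathcal Q_\Gamma}
\newcommand{\dg}{D_\Gamma^\star}
\newcommand{\ba}{\backslash}
\newcommand{\e}{\varepsilon}
\newcommand{\BR}{\mathrm{BR}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

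\begin{document}

\title[Horospherical measures for Anosov groups]{A short proof of the classification of horospherical invariant measures for Anosov groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=MAN$ be a minimal parabolic subgroup of a connected semisimple real algebraic group $G$, and let $\Ga<G$ be a Zariski dense Anosov subgroup. Lee and Oh proved that the non-trivial $NM$-invariant ergodic and $A$-quasi-invariant Radon measures on $\Ga\ba G$ form, modulo scalars, a copy of $\br^{\rank G-1}$. We give a short proof, which consists in averaging one change of variables over balls in $\Ga$. It uses no flow, no pointwise ergodic theorem and no differentiation of measures. The same argument recovers the theorem of Choi and Kim that the hypothesis of $A$-quasi-invariance is superfluous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

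Let $G$ be a non-compact connected semisimple real algebraic group, and $P=MAN$ a minimal parabolic subgroup. Here $N$ is a maximal horospherical subgroup, $A$ is a maximal real split torus and $M$ is compact. For a lattice $\Ga<G$, the $N$-invariant Radon measures on $\Ga\ba G$ are known from the work of Furstenberg \cite{Fu}, Veech \cite{Ve} and Dani \cite{Da}. In rank one, Burger \cite{Bu} and Roblin \cite{Ro} treated geometrically finite groups. Abelian covers carry continuous families of ergodic measures, which were found by Babillot and Ledrappier \cite{BL} and classified by Sarig \cite{Sa}. This paper concerns the classification obtained by Lee and Oh \cite{LO} for Anosov groups in any rank.

Write $\F=G/P$, and let $\F^{(2)}$ be the open $G$-orbit in $\F\times\F$. Following \cite{La,GW,LO}, we call a Zariski dense discrete subgroup $\Ga<G$ \emph{Anosov} if it is word hyperbolic and there is an equivariant embedding $\partial\Ga\to\F$ which takes pairs of distinct points into $\F^{(2)}$. Throughout the paper, $\Ga$ is such a group. The image of the embedding is the limit set $\La$, the only minimal closed $\Ga$-invariant subset of $\F$ \cite{Ben}. Put
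$$\E=\{[g]\in\Ga\ba G: gP\in\La\}.$$
Let $\QG$ be the set of non-zero, $NM$-invariant ergodic, $A$-quasi-invariant Radon measures supported in $\E$, taken modulo positive scalars. It carries the quotient of the weak-$*$ topology.

\begin{theorem}[{\cite[Thm.~1.1]{LO}}]\label{main}
The space $\QG$ is homeomorphic to $\br^{\rank G-1}$.
\end{theorem}

To describe the measures, let $\fa$ be the Lie algebra of $A$ and $\fa^+$ the closed Weyl chamber determined by $N$. Fix a maximal compact subgroup $K\supset M$ with $G=K(\exp\fa^+)K$. The Iwasawa cocycle $\sigma:G\times\F\to\fa$ is given by $gk\in K\exp(\sigma(g,kP))N$ for $k\in K$. For $\psi\in\fa^*$, a \emph{$(\Ga,\psi)$-Patterson--Sullivan measure}, or $(\Ga,\psi)$-PS measure, is a probability measure $\nu$ on $\La$ such that
\begin{equation}\label{ps}
\nu(\ga B)=\int_B e^{-\psi(\sigma(\ga,\xi))}\,d\nu(\xi)
\end{equation}
for all $\ga\in\Ga$ and all Borel sets $B\subset\La$. With $\LG$ the limit cone and $\psi_\Ga$ the growth indicator (see Section~\ref{s.ps}), set
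$$\dg=\{\psi\in\fa^*:\psi\ge\psi_\Ga,\ \psi(u)=\psi_\Ga(u)\text{ for some }u\in\LG\cap\inte\fa^+\}.$$
Each $\psi\in\dg$ has exactly one $(\Ga,\psi)$-PS measure $\nu_\psi$. Lift it to an $M$-invariant measure on $K$. In the coordinates $g=k(\exp v)n$, the measure $e^{\psi(v)}\,dn\,dv\,d\nu_\psi(k)$ on $G$ is left $\Ga$-invariant, and it descends to the \emph{Burger--Roblin measure} $m^{\BR}_\psi$ on $\Ga\ba G$ \cite{ELO}.

We prove Theorem~\ref{main} in the following stronger form.

\begin{theorem}[Ergodicity and classification]\label{class}\leavevmode
\begin{enumerate}
\item For every $\psi\in\dg$, the measure $m^{\BR}_\psi$ is $NM$-ergodic.
\item Every non-zero $NM$-invariant ergodic Radon measure supported in $\E$ is a multiple of $m^{\BR}_\psi$ for some $\psi\in\dg$.
\item The map $\psi\mapsto[m^{\BR}_\psi]$ is a homeomorphism $\dg\to\QG$, and $\dg$ is homeomorphic to $\br^{\rank G-1}$.
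\end{enumerate}
\end{theorem}

Parts (1) and (3), and part (2) for $A$-quasi-invariant measures, are due to Lee and Oh. Part (2) in general answers questions of Landesberg, Lee, Lindenstrauss and Oh \cite{LLLO} and of Oh; it is a recent theorem of Choi and Kim \cite{CK}. The contribution of this paper is the proof.

\subsection*{Discussion on the proof}
By duality, we have to study $\Ga$-invariant Radon measures $m$ on $X:=\La\times\fa\subset G/NM$, where
$$\ga(\xi,v)=(\ga\xi,\,v+\sigma(\ga,\xi)).$$
Say that $m$ is \emph{ergodic over $\La$} if $B\times\fa$ is $m$-null or $m$-conull for every $\Ga$-invariant Borel set $B\subset\La$. This holds if $m$ is ergodic. It also holds if $m$ is the restriction to an invariant set of the measure dual to $m_\psi^{\BR}$, because $\nu_\psi$ is ergodic. For this reason, both (1) and (2) follow from a single statement.

\begin{theorem}\label{key}
Let $m$ be a non-zero $\Ga$-invariant Radon measure on $X$ which is ergodic over $\La$. Then $m$ is a multiple of $e^{\psi(v)}\,d\nu(\xi)\,dv$ for some $\psi\in\fa^*$ and some $(\Ga,\psi)$-PS measure $\nu$.
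\end{theorem}

The point is to show that translations of $\fa$ rescale $m$. Fix $h\in\Ga$. For a long element $g\in\Ga$, the conjugate $ghg^{-1}$ acts almost as a translation on a small piece of $X$, lying over a shadow of $g$. It also preserves $m$. We add up the resulting approximate identities over all $g$ with $|g|<n$ and divide by $n$. This gives
$$\int S_n\varphi(\xi)\,f(\xi,v+u)\,dm\approx\int S_n\varphi'(\xi)\,f(\xi,v)\,dm,$$
where the weights $S_n\varphi$ and $S_n\varphi'$ count how often $\xi$ falls in the pieces and in their images. The weights are bounded and asymptotically $\Ga$-invariant, so their weak limits are constants. Hence translation by $u$ rescales $m$. The vectors $u$ obtained in this way generate a dense subgroup of $\fa$, by a theorem of Benoist.

Besides textbook facts on hyperbolic groups and semisimple groups, Theorem~\ref{key} uses only this theorem of Benoist (Theorem~\ref{benoist}). To parametrize the measures, we also quote Quint's results on the growth indicator and the existence of PS measures, and the fact that $\LG$ avoids the walls of $\fa^+$ (Theorem~\ref{quint}). No result of \cite{LO}, \cite{Kim} or \cite{CK} is used.

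\subsection*{Earlier proofs}
Lee and Oh deduce ergodicity from the essential value criterion of Schmidt and Roblin. To verify it, they use the higher rank Morse lemma, construct quasi-metrics on $\La$, show that Myrberg points have full measure by means of an ergodic flow, and prove a Lebesgue density theorem. Kim \cite{Kim} extended this scheme to hypertransverse groups. Choi and Kim \cite{CK0,CK} avoid flows. They first prove that, for an ergodic measure, the ray to almost every point follows translates of the axis of any prescribed loxodromic element. They then derive quasi-invariance under its Jordan projection. The results of \cite{Kim,CK} apply to many groups which are not Anosov, and we do not recover that generality.

Several of our ingredients come from earlier work. The use of conjugates $ghg^{-1}$ as approximate translations appears in \cite{Ro,LL,LO,CK}. The passage from semi-invariance to conformal measures is that of \cite{ANSS,Sa,LO}. Our shadows are those of \cite{BCZZ}, and Lemma~\ref{b} is a form of a well-known property of Anosov groups. Lemmas~\ref{shadow} and~\ref{unique} follow Sullivan \cite{Su} and Coornaert \cite{Co}. As far as we know, the averaging argument of Section~\ref{s.avg} is new in this setting, although it is close in spirit to the classical proofs of the de Finetti and Choquet--Deny theorems. It replaces both the study of typical limit points and the covering arguments which follow it. We never need to know which pieces of geodesic a typical ray sees, because any piece seen with positive frequency will do.

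\medskip
\noindent{\bf Organization.}
Section~\ref{s.pre} contains two lemmas on shadows and on the Iwasawa cocycle. Theorem~\ref{key} is proved in Section~\ref{s.avg}. PS measures are classified in Section~\ref{s.ps}, and Theorems~\ref{class} and~\ref{main} are deduced in Section~\ref{s.end}.

\section{Shadows and the Iwasawa cocycle}\label{s.pre}

\subsection*{Shadows}
Fix a word length $|\cdot|$ on $\Ga$. We identify $\partial\Ga$ with $\La$ and fix a metric $d$ on the Gromov compactification $\overline\Ga=\Ga\cup\La$. Being Zariski dense, $\Ga$ is non-elementary. We use the following standard facts about such hyperbolic groups; see \cite[Ch.~III.H]{BH} and \cite{KB}.
\begin{itemize}
\item[(H1)] The action of $\Ga$ on $\La$ is minimal, and $\La$ has no isolated point.
\item[(H2)] If $g_i\to z'\in\La$ and $g_i^{-1}\to z\in\La$, then $g_i\xi\to z'$ uniformly for $\xi$ in compact subsets of $\La-\{z\}$.
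\item[(H3)] For fixed $\ga\in\Ga$, we have $d(g\ga,g)\to0$ as $|g|\to\infty$.
\item[(H4)] If $\ga\in\Ga$ has infinite order, then as $n\to+\infty$ the elements $\ga^{\pm n}$ converge to two distinct fixed points $\ga^\pm\in\La$ of $\ga$.
\end{itemize}

Let
$$Y=\{(z,\eta)\in\overline\Ga\times\La:z\ne\eta\}\quad\text{and}\quad Y_r=\{(z,\eta)\in Y:d(z,\eta)\ge r\}.$$
The sets $Y_r$, $r>0$, are compact, and every compact subset of $Y$ lies in one of them. The \emph{shadow} of $g\in\Ga$ is
$$O_r(g)=\{\xi\in\La:(g^{-1},g^{-1}\xi)\in Y_r\}.$$

\begin{lemma}\label{cover}\leavevmode
\begin{enumerate}
\item For each $r>0$ there is $C_r$ such that, for every $n\ge0$, no point lies in more than $C_r$ of the shadows $O_r(g)$ with $|g|=n$.
\item If $r$ is small enough, then $\La=\bigcup_{|g|=n}O_r(g)$ for every $n\ge0$.
\item For each $r>0$, the diameter of $O_r(g)$ tends to $0$ as $|g|\to\infty$.
\end{enumerate}
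\end{lemma}

\begin{proof}
A subset of $\Ga\times\La$ lies in some $Y_r$ if and only if the Gromov product $(\cdot|\cdot)_e$ is bounded on it. Choose a geodesic ray $e=\xi_0,\xi_1,\xi_2,\dots$ in $\Ga$ tending to $\xi$. Up to a uniform additive error, $(g^{-1}|g^{-1}\xi)_e=(e|\xi)_g$ is the word distance from $g$ to this ray. So if $\xi\in O_r(g)$ and $|g|=n$, then $g$ is within some distance $R=R(r)$ of the ray, and hence within $2R$ of $\xi_n$. This gives (1). Taking $g=\xi_n$ gives (2).

For (3), it is enough to consider sequences with $g_i\to z'\in\La$ and $g_i^{-1}\to z\in\La$. For large $i$, the set $g_i^{-1}O_r(g_i)$ is at distance at least $r/2$ from $z$. By (H2), the sets $O_r(g_i)$ shrink to $z'$.
\end{proof}

\subsection*{The Iwasawa cocycle}
The map $\sigma$ is continuous and satisfies $\sigma(gh,\xi)=\sigma(g,h\xi)+\sigma(h,\xi)$. Let $\mu:G\to\fa^+$ be the Cartan projection, so that $g\in K\exp(\mu(g))K$, and let $\la(g)=\lim_n\mu(g^n)/n$ be the Jordan projection. Define $b:\Ga\times\La\to\fa$ by
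\begin{equation}\label{defb}
\sigma(g,\eta)=\mu(g)+b(g^{-1},\eta).
\end{equation}

\begin{lemma}\label{b}
The function $b$ extends continuously to $Y$.
\end{lemma}

\begin{proof}
By Tits \cite{Ti} (see also \cite[Ch.~6]{BQ}), there is a basis of $\fa^*$ each of whose elements $\varpi$ is the highest weight of an irreducible representation $(\rho,V)$ of $G$ with one-dimensional highest weight space $V^+$. It suffices to extend each $\varpi\circ b$.

Give $V$ a $K$-invariant inner product for which $\rho(A)$ is symmetric. For $\xi=kP$ with $k\in K$, let $v_\xi$ be a unit vector in $\rho(k)V^+$. Then
$$\varpi(\mu(g))=\log\|\rho(g)\|\quad\text{and}\quad\varpi(\sigma(g,\xi))=\log\|\rho(g)v_\xi\|.$$
The hyperplane $(V^+)^\perp$ is invariant under the parabolic subgroup opposite to $P$. It therefore defines a continuous $G$-equivariant family of hyperplanes $W_\xi$, $\xi\in\F$, with $v_\eta\notin W_z$ whenever $(\eta,z)\in\F^{(2)}$. For distinct $z,\eta\in\La$, we can thus set
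$$\varpi(b(z,\eta))=\log\dist(v_\eta,W_z),$$
and this is continuous in $(z,\eta)$. It remains to show that if $(g_i^{-1},\eta_i)\to(z,\eta)\in Y$ with $z\in\La$, then
\begin{equation}\label{lim}
\|\rho(g_i)v_{\eta_i}\|/\|\rho(g_i)\|\to\dist(v_\eta,W_z).
\end{equation}

Passing to a subsequence, assume that $g_i\to z'\in\La$ and that $\rho(g_i)/\|\rho(g_i)\|$ converges to an operator $T$, which has norm one. For $y\in\La-\{z'\}$, we have $g_i^{-1}y\to z$ by (H2), and $\rho(g_i)W_{g_i^{-1}y}=W_y$. Hence $TW_z\subset W_y$. As $z'$ is not isolated, $TW_z\subset\bigcap_{y\in\La}W_y$. This intersection is a proper $\Ga$-invariant subspace, so it is zero by Zariski density. Thus $T$ has norm one and vanishes on the hyperplane $W_z$. It follows that $\|Tv\|=\dist(v,W_z)$ for all $v\in V$, which gives \eqref{lim}.
\end{proof}

If $\ga\in\Ga$ has infinite order, then $n\sigma(\ga,\ga^+)=\mu(\ga^n)+b(\ga^{-n},\ga^+)$. The last term is bounded, by (H4) and Lemma~\ref{b}. Hence
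\begin{equation}\label{period}
\sigma(\ga,\ga^+)=\la(\ga).
\end{equation}
Elements of finite order have $\la(\ga)=0$.

\begin{theorem}[Benoist \cite{Ben2}]\label{benoist}
The Jordan projections of the elements of a Zariski dense subgroup of $G$ generate a dense subgroup of $\fa$.
\end{theorem}

\section{Semi-invariance by averaging}\label{s.avg}

In this section, $m$ is a non-zero $\Ga$-invariant Radon measure on $X=\La\times\fa$ which is ergodic over $\La$. We give $X$ the product metric. For $x=(\xi,v)\in X$ and $u\in\fa$, write $x+u=(\xi,v+u)$ and $f_u(x)=f(x+u)$. Set
$$H=\{u\in\fa: m(f_u)=0\text{ for all }f\in C_c(X)\text{ with }m(f)=0\}.$$
This is a closed set. Linear functionals with nested kernels are proportional, so $u\in H$ if and only if there is $c(u)>0$ with
\begin{equation}\label{semi}
m(f_u)=c(u)\,m(f)\quad\text{for all }f\in C_c(X).
\end{equation}
Hence $H$ is a closed subgroup of $\fa$. Our goal is to prove that $H=\fa$.

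\subsection*{Averages over balls}
We extend functions $\varphi\in C_c(Y)$ by zero to the compact space $\overline\Ga\times\La$, and define
$$S_n\varphi(\xi)=\frac1n\sum_{|g|<n}\varphi(g^{-1},g^{-1}\xi),\qquad\xi\in\La.$$

\begin{lemma}\label{avg}
There exist a sequence $n_i\to\infty$ and a non-zero Radon measure $p$ on $Y$, supported in $\La\times\La$, such that for all $\varphi\in C_c(Y)$ and $F\in L^1(m)$,
$$\lim_{i\to\infty}\int_X S_{n_i}\varphi(\xi)\,F(\xi,v)\,dm(\xi,v)=p(\varphi)\,m(F).$$
\end{lemma}

\begin{proof}
Suppose that $\supp\varphi\subset Y_r$. By Lemma~\ref{cover}(1), each value of $|g|$ contributes at most $C_r$ non-zero terms to $S_n\varphi(\xi)$. So $|S_n\varphi|\le C_r\|\varphi\|_\infty$. We claim that for each $\ga\in\Ga$,
\begin{equation}\label{inv}
\|(S_n\varphi)\circ\ga-S_n\varphi\|_\infty\to0\quad\text{as }n\to\infty.
\end{equation}
Substituting $\ga g$ for $g$ gives
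$$S_n\varphi(\ga\xi)=\frac1n\sum_{|\ga g|<n}\varphi(g^{-1}\ga^{-1},g^{-1}\xi),$$
with at most $C_r$ non-zero terms for each value of $|\ga g|$. Changing the range of summation to $|g|<n$ affects at most $2|\ga|C_r$ non-zero terms. Therefore
$$S_n\varphi(\ga\xi)-S_n\varphi(\xi)=\frac1n\sum_{|g|<n}\bigl(\varphi(g^{-1}\ga^{-1},g^{-1}\xi)-\varphi(g^{-1},g^{-1}\xi)\bigr)+O(1/n).$$
At most $(2n+|\ga|)C_r$ of these differences are non-zero. By (H3) and the uniform continuity of $\varphi$, they tend to $0$ as $|g|\to\infty$, uniformly in $\xi$. This proves \eqref{inv}.

Let $\bar m$ be the projection to $\La$ of a probability measure equivalent to $m$. It is $\Ga$-quasi-invariant, and it is ergodic by hypothesis. The formula $p_n(\varphi)=\int S_n\varphi\,d\bar m$ defines a Radon measure $p_n$ on $Y$. By Lemma~\ref{cover}, we have $p_n(Y_r)\le C_r$ for every $r$, and $p_n(Y_r)\ge1$ for small $r$. So a subsequence $p_{n_i}$ has a non-zero weak-$*$ limit $p$. For $g\in\Ga$, the open set $\{g\}\times\La$ has $p_n$-measure at most $1/n$. Hence $p$ is supported in $\La\times\La$.

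By \eqref{inv}, any weak-$*$ cluster point of the bounded sequence $S_{n_i}\varphi$ in $L^\infty(\bar m)$ is $\Ga$-invariant, and hence constant. Integrating against $\bar m$ shows that the constant is $p(\varphi)$. Thus $S_{n_i}\varphi\to p(\varphi)$ in the weak-$*$ topology. Since the projection of $F\,dm$ to $\La$ has a density in $L^1(\bar m)$, the lemma follows.
\end{proof}

\subsection*{Approximate translations}
Fix a point $(z_0,\eta_0)\in\supp p$. Then $z_0$ and $\eta_0$ are distinct points of $\La$. For $h\in\Ga$ and $\eta\in\La$ such that $\eta\neq z_0$ and $h\eta\ne z_0$, put
$$\tau(h,\eta)=\sigma(h,\eta)+b(z_0,h\eta)-b(z_0,\eta).$$
Where it is defined, $\tau$ is continuous and satisfies the cocycle relation.

\begin{prop}\label{trans}
If $h\in\Ga$ and $h\eta_0\ne z_0$, then $\tau(h,\eta_0)\in H$.
\end{prop}

\begin{proof}
Set $u=\tau(h,\eta_0)$. Let $x=(\xi,v)\in X$ and $g\in\Ga$, and write $\eta=g^{-1}\xi$. In the following identity, the cocycle relation gives the increment $\sigma(h,\eta)+\sigma(g,h\eta)-\sigma(g,\eta)$, and the term $\mu(g)$ of \eqref{defb} cancels:
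$$ghg^{-1}x=\bigl(gh\eta,\ v+\sigma(h,\eta)+b(g^{-1},h\eta)-b(g^{-1},\eta)\bigr).$$
Suppose that $(g^{-1},\eta)\to(z_0,\eta_0)$. By Lemma~\ref{b}, the increment tends to $u$. Moreover $|g|\to\infty$, and both $\xi=g\eta$ and $gh\eta$ eventually lie in $O_r(g)$ for a fixed $r>0$. So $d(gh\eta,\xi)\to0$ by Lemma~\ref{cover}(3). Thus the distance from $ghg^{-1}x$ to $x+u$ tends to $0$, uniformly in $v$.

Now fix $f\in C_c(X)$ with $m(f)=0$, and let $L$ be the closed $1$-neighborhood of $\supp f_u$, which is compact. Let $\e>0$. By the above and the uniform continuity of $f$, there is an open neighborhood $U\subset Y$ of $(z_0,\eta_0)$ such that for all $g\in\Ga$ and $x=(\xi,v)\in X$,
\begin{equation}\label{close}
(g^{-1},g^{-1}\xi)\in U\quad\Longrightarrow\quad|f_u(x)-f(ghg^{-1}x)|\le\e\,\mathbf 1_L(x).
\end{equation}
We may assume that $h\eta\ne z$ for all $(z,\eta)\in U$. As $(z_0,\eta_0)\in\supp p$, there is a non-negative $\varphi\in C_c(U)$ with $p(\varphi)=1$. The function $\varphi'(z,\eta)=\varphi(z,h^{-1}\eta)$ then also belongs to $C_c(Y)$.

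For each $g\in\Ga$, the invariance of $m$ under $ghg^{-1}$ gives
$$\int\varphi(g^{-1},g^{-1}\xi)\,f(ghg^{-1}x)\,dm(x)=\int\varphi'(g^{-1},g^{-1}\xi)\,f(x)\,dm(x).$$
Sum over $|g|<n$, divide by $n$, and apply \eqref{close} to the left side. We obtain
$$\Bigl|\int S_n\varphi\cdot f_u\,dm-\int S_n\varphi'\cdot f\,dm\Bigr|\le\e\int S_n\varphi\cdot\mathbf 1_L\,dm.$$
Letting $n=n_i\to\infty$, Lemma~\ref{avg} yields
$$|m(f_u)-p(\varphi')\,m(f)|\le\e\,m(L).$$
Since $m(f)=0$ and $L$ does not depend on $\e$, we conclude that $m(f_u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Let $\ga\in\Ga$ have infinite order. We claim that $\la(\ga)\in H$. Conjugation does not change $\la(\ga)$, so by (H1) we may assume that $\ga^+\ne z_0$. By (H1) again, there are $h_j\in\Ga$ with $h_j\eta_0\to\ga^+$. For large $j$, neither $h_j\eta_0$ nor $\ga h_j\eta_0$ equals $z_0$, so Proposition~\ref{trans} gives
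$$\tau(\ga,h_j\eta_0)=\tau(\ga h_j,\eta_0)-\tau(h_j,\eta_0)\in H.$$
The left side tends to $\tau(\ga,\ga^+)=\sigma(\ga,\ga^+)$, which is $\la(\ga)$ by \eqref{period}. This proves the claim. By Theorem~\ref{benoist}, $H=\fa$.

The function $c$ in \eqref{semi} is now a continuous homomorphism $\fa\to\br_{>0}$, so $c=e^{-\psi}$ for some $\psi\in\fa^*$. Then $e^{-\psi(v)}\,dm(\xi,v)$ is invariant under all translations of $\fa$. By the uniqueness of Haar measure, it is a multiple of $d\nu(\xi)\,dv$ for a probability measure $\nu$ on $\La$. Finally, the $\Ga$-invariance of $e^{\psi(v)}\,d\nu(\xi)\,dv$ is equivalent to \eqref{ps}.
\end{proof}

\section{Classification of Patterson--Sullivan measures}\label{s.ps}

The results of this section are known. We include proofs, which are short, to make clear that no thermodynamic formalism is needed.

\subsection*{Uniqueness and ergodicity}
Fix two non-empty open subsets $U_1,U_2\subset\La$ at positive distance from each other. Then fix $r<d(U_1,U_2)/2$ for which Lemma~\ref{cover}(2) holds. We write $s\asymp t$ if $s/t$ lies between two positive constants which depend only on $\nu$ and $\psi$.

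\begin{lemma}[Shadow lemma]\label{shadow}
Let $\psi\in\fa^*$ and let $\nu$ be a $(\Ga,\psi)$-PS measure. Then for all $g\in\Ga$ and $n\ge0$,
$$\nu(O_r(g))\asymp e^{-\psi(\mu(g))}\quad\text{and}\quad\sum_{|g|=n}e^{-\psi(\mu(g))}\asymp1.$$
\end{lemma}

\begin{proof}
The set $B=g^{-1}O_r(g)$ is the complement in $\La$ of a ball of radius $r$, so it contains $U_1$ or $U_2$. By minimality $\nu$ has full support, and hence $\nu(B)\asymp1$. By \eqref{ps} and \eqref{defb},
$$\nu(O_r(g))=e^{-\psi(\mu(g))}\int_Be^{-\psi(b(g^{-1},\eta))}\,d\nu(\eta).$$
The first estimate follows because $b$ is bounded on $Y_r$. The second follows from the first and Lemma~\ref{cover}(1),(2).
\end{proof}

\begin{lemma}\label{unique}
For each $\psi\in\fa^*$ there is at most one $(\Ga,\psi)$-PS measure, and it is $\Ga$-ergodic.
\end{lemma}

\begin{proof}
Let $\nu$ and $\nu'$ be two such measures. By Lemma~\ref{shadow}, there is $C$ with $\nu'(O_r(g))\le C\nu(O_r(g))$ for all $g$. Given a closed set $Z\subset\La$, let $Z_n$ be the union of the shadows $O_r(g)$, $|g|=n$, which meet $Z$. Lemma~\ref{cover} gives $\nu'(Z)\le CC_r\,\nu(Z_n)$ and $\nu(Z_n)\to\nu(Z)$. By regularity, $\nu'\ll\nu$.

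If $B$ is an invariant Borel set with $\nu(B)>0$, then $\nu|_B/\nu(B)$ is again a $(\Ga,\psi)$-PS measure. Hence $\nu\ll\nu|_B$, that is, $\nu(B)=1$. So $\nu$ is ergodic. By \eqref{ps}, the density $d\nu'/d\nu$ is invariant, and therefore $\nu'=\nu$.
\end{proof}

\subsection*{The parameter space}
The limit cone $\LG\subset\fa^+$ is the asymptotic cone of $\mu(\Ga)$. For $u\neq0$, the growth indicator is $\psi_\Ga(u)=\|u\|\inf_{\mathcal C}s_{\mathcal C}$, where $\mathcal C$ ranges over the open cones containing $u$, and $s_{\mathcal C}$ is the abscissa of convergence of $\sum_{\ga\in\Ga,\,\mu(\ga)\in\mathcal C}e^{-s\|\mu(\ga)\|}$. We set $\psi_\Ga(0)=0$.

\begin{theorem}\label{quint}\leavevmode
\begin{enumerate}
\item The function $\psi_\Ga$ is upper semicontinuous. It is finite on $\LG$ and equal to $-\infty$ elsewhere \cite[Thm.~IV.2.2]{Q1}.
\item For every $\psi\in\dg$ there exists a $(\Ga,\psi)$-PS measure \cite[Thm.~8.4]{Q2}.
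\item We have $\LG-\{0\}\subset\inte\fa^+$ \textup{(}\cite[Thm.~4.11]{GW} and \cite[Thm.~1.3]{GGKW}\textup{)}.
\end{enumerate}
\end{theorem}

The first two statements are valid for all Zariski dense discrete subgroups. The third follows from the Anosov inequality $\alpha(\mu(\ga))\ge c|\ga|-C$ for simple roots $\alpha$, since $\|\mu(\ga)\|=O(|\ga|)$. By Lemma~\ref{unique}, the measure in (2) is unique; this is the measure $\nu_\psi$.

\begin{prop}\label{param}\leavevmode
\begin{enumerate}
\item The set $\dg$ is homeomorphic to $\br^{\rank G-1}$.
\item If $\psi\in\fa^*$ admits a $(\Ga,\psi)$-PS measure, then $\psi\in\dg$.
\item The map $\psi\mapsto\nu_\psi$ is weak-$*$ continuous on $\dg$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\omega\in\fa^*$ which is positive on $\fa^+-\{0\}$. For $\psi\in\fa^*$, put
$$t(\psi)=\max\{\psi_\Ga(u)-\psi(u):u\in\LG,\ \omega(u)=1\}.$$
The maximum is taken over a non-empty compact set, and it is attained by Theorem~\ref{quint}(1). The function $t$ is Lipschitz and satisfies $t(\psi+s\omega)=t(\psi)-s$. By homogeneity and Theorem~\ref{quint}(3), we have $\dg=t^{-1}(0)$. Hence $\psi\mapsto\psi+t(\psi)\omega$ induces a homeomorphism $\fa^*/\br\omega\to\dg$, whose inverse is the quotient map. This proves (1).

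Suppose that $\psi$ admits a PS measure. So does $\psi+t(\psi)\omega\in\dg$. By Lemma~\ref{shadow}, both sums
$$\sum_{|g|=n}e^{-\psi(\mu(g))}\quad\text{and}\quad\sum_{|g|=n}e^{-\psi(\mu(g))}e^{-t(\psi)\omega(\mu(g))}$$
stay bounded away from $0$ and $\infty$. As $\Ga$ is discrete, $\omega(\mu(g))\to\infty$ when $|g|\to\infty$. This forces $t(\psi)=0$, proving (2).

If $\psi_i\to\psi$ in $\dg$, then every weak-$*$ limit of the measures $\nu_{\psi_i}$ satisfies \eqref{ps}, so it equals $\nu_\psi$. This proves (3).
\end{proof}

\begin{remark}
Our definition of $\dg$ is the one in \cite[\S3]{LO}. The introduction of \cite{LO} requires the point of tangency to lie in $\inte\LG$. For Anosov groups this gives the same set, by earlier results of Quint and Sambarino which are recalled in \cite[\S4]{LO}. We do not need this fact.
\end{remark}

\section{Ergodicity of $m^{\BR}_\psi$ and classification}\label{s.end}

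We first recall the duality. The map $k(\exp v)NM\mapsto(kP,v)$ identifies $G/NM$ with $\F\times\fa$, and the action of $\Ga$ on $X$ is the restriction of the left action on $G/NM$. Since $NM$ is unimodular, the formula
$$F\mapsto\int_{G/NM}\int_{NM}F(gs)\,ds\,dm(gNM),\qquad F\in C_c(G),$$
identifies Radon measures $m$ on $G/NM$ with right $NM$-invariant Radon measures on $G$. In this way, $\Ga$-invariant Radon measures on $X$ correspond bijectively to $NM$-invariant Radon measures supported in $\E$.

This correspondence is a weak-$*$ homeomorphism, because integration along fibers maps $C_c(G)$ onto both $C_c(G/NM)$ and $C_c(\Ga\ba G)$. It preserves ergodicity, because invariant Borel sets on either side are the Borel subsets of $G$ which are left $\Ga$-invariant and right $NM$-invariant, with the same null sets. Right translation by $\exp u$ corresponds, up to a positive scalar, to translation by $u$. Finally, $m^{\BR}_\psi$ corresponds to
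$$d\widehat\nu_\psi(\xi,v)=e^{\psi(v)}\,d\nu_\psi(\xi)\,dv.$$

\begin{proof}[Proof of Theorem~\ref{class}]
(1) Let $E\subset X$ be a $\Ga$-invariant Borel set with $\widehat\nu_\psi(E)>0$, and let $m=\widehat\nu_\psi|_E$. As $\nu_\psi$ is ergodic, $m$ is ergodic over $\La$. By Theorem~\ref{key}, $m$ is equivalent to $\nu\otimes dv$ for some PS measure $\nu$, and necessarily $\nu\ll\nu_\psi$. Conversely, if $\nu(B)=0$, then $\nu(\Ga B)=0$. So the invariant set $\Ga B$ is not $\nu_\psi$-conull, and hence it is $\nu_\psi$-null. Thus $\nu$ is equivalent to $\nu_\psi$, and $m$ is equivalent to $\widehat\nu_\psi$. This means that $E$ is $\widehat\nu_\psi$-conull.

(2) A $\Ga$-invariant ergodic measure on $X$ is ergodic over $\La$. By Theorem~\ref{key}, Proposition~\ref{param}(2) and Lemma~\ref{unique}, a non-zero Radon measure of this kind is a multiple of $\widehat\nu_\psi$ for some $\psi\in\dg$.

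(3) Each $\widehat\nu_\psi$ is quasi-invariant under translations. So by (1) and (2), the map $\psi\mapsto[m^{\BR}_\psi]$ takes $\dg$ onto $\QG$. It is continuous by Proposition~\ref{param}(3). Fix a non-zero $f\ge0$ in $C_c(X)$ which depends only on $v$. For any positive multiple $m$ of $\widehat\nu_\psi$,
$$\psi(u)=\log\frac{m(f)}{m(f_u)}\qquad\text{for all }u\in\fa.$$
The right side is continuous in $m$ and unchanged by scaling. Hence the map is injective and its inverse is continuous. The last assertion is Proposition~\ref{param}(1).
\end{proof}

Theorem~\ref{main} is contained in Theorem~\ref{class}(3). We also recover the following result of \cite{LO}.

\begin{cor}
The measures $\nu_\psi$, $\psi\in\dg$, are pairwise mutually singular.
\end{cor}

\begin{proof}
If the ergodic measures $\nu_\psi$ and $\nu_{\psi'}$ are not mutually singular, they are equivalent. Then $\widehat\nu_\psi$ and $\widehat\nu_{\psi'}$ are equivalent invariant ergodic measures, so they are proportional. By Theorem~\ref{class}(3), $\psi=\psi'$.
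\end{proof}

\end{document}
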